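\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{thmm}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\bZ}{{\mathbb Z}}
\newcommand{\bQ}{{\mathbb Q}}
\newcommand{\bR}{{\mathbb R}}
\newcommand{\bF}{{\mathbb F}}
\newcommand{\bT}{{\mathbb T}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Nm}{\operatorname{Nm}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\OPN}{\operatorname{Op}_N}
\newcommand{\HN}{\mathcal H_N}
\newcommand{\CC}{\mathcal C}

\begin{document}

\title[Pentagons and matrix elements]
{Pentagons and the moments of matrix elements of the quantum cat map}
\author{Claude}
\date{Autonomous unpublished manuscript}

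\begin{abstract}
We give short proofs of two theorems of Rosenzweig on the quantum cat
map with prime inverse Planck constant $N$. The first bounds the third
moment of sums of matrix elements over short windows. The second states
that the fifth moment of the normalized Hecke matrix elements is
$O(N^{-1/2})$.

The fifth moment is a sum over pentagons with prescribed sides, whose
phase is the area. Cutting each pentagon into three triangles and using
Heron's formula, we reduce the estimate to checking that one explicit
quartic is not a square. The same calculation covers split and inert
primes.
\end{abstract}
\maketitle

\section{Introduction}

When a classical system is ergodic, most diagonal matrix elements of a
quantized observable approach its phase space average
\cite{Shn,Zel,CdV}. For generic chaotic systems the deviations from this
average are expected to be Gaussian, with a variance determined by the
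classical dynamics \cite{FP,Eck}. Arithmetic systems can behave
differently. This note concerns the odd moments of the deviations for
one such system, the cat map of Hannay and Berry \cite{HB}.

\subsection{The quantum cat map}
Throughout, $A\in SL_2(\bZ)$ is a fixed hyperbolic matrix with
$A\equiv I\pmod 2$, and $N$ is a prime not dividing
$D=(\tr A)^2-4$. In particular $N$ is odd. It is called \emph{split} if
$A$ is diagonalizable over $\bF_N$, and \emph{inert} otherwise. The
order of $A$ modulo $N$ is denoted by $\ord(A,N)$. We write
$e(x)=e^{2\pi ix}$ and $e_N(x)=e(x/N)$.

Quantization attaches to $f\in C^\infty(\bT^2)$ an operator $\OPN(f)$ on
$\HN=L^2(\bZ/N\bZ)$, and to $A$ a unitary operator $U_N(A)$. Let
$\{\psi_j\}_{j=1}^N$ be an orthonormal basis with
$U_N(A)\psi_j=e(\theta_j)\psi_j$. It is a \emph{Hecke basis} if it also
diagonalizes the Hecke operators of Kurlberg and Rudnick \cite{KR1}. For
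such a basis they conjectured \cite{KR2} that the numbers
\[
F_j=\sqrt N\Big(\langle\OPN(f)\psi_j,\psi_j\rangle-\int_{\bT^2}f\Big)
\]
are distributed in the limit as a linear combination of independent
Sato--Tate variables, and they verified this for the second and fourth
moments. The conjecture predicts that all odd moments tend to zero.

Kurlberg, Rosenzweig and Rudnick \cite{KRR} considered instead the sum
of the matrix elements whose eigenphases lie in a window of length
$1/L$. Fix $h\in L^3(\bR)$ supported in $[-\frac12,\frac12]$, for
example the indicator function of this interval, and put
\[
h_L(\theta)=\sum_{m\in\bZ}h(L(\theta-m)),\qquad
P(\theta)=\sum_{j=1}^Nh_L(\theta-\theta_j)
\langle\OPN(f)\psi_j,\psi_j\rangle .
\]
They computed the variance of $P$, which shows that $\sqrt LP$ is the
right normalization.

\subsection{Results}
We reprove the two main theorems of Rosenzweig \cite{Ros}.

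\begin{thmm}\label{thm:third}
Let $f\in C^\infty(\bT^2)$ have mean zero. For split primes $N$ and
$0<L<2\ord(A,N)$,
\[
\int_0^1\big(\sqrt LP(\theta)\big)^3d\theta
=O_{A,f,h}\Big(\frac N{L^{3/2}}\Big).
\]
In particular the third moment is $o(1)$ when $L/N^{2/3}\to\infty$.
\end{thmm}

This is \cite[Theorem 7.1]{Ros}, without the hypothesis
$\ord(A,N)/N^{2/3}\to\infty$ made there. The introduction of \cite{Ros}
states the conclusion $o(1)$ with no lower bound on $L$. We show in
\S\ref{subsec:window} that some lower bound is necessary.

\begin{thmm}\label{thm:fifth}
Let $f\in C^\infty(\bT^2)$. For all primes $N\nmid D$ and every Hecke
basis,
\[
\frac1N\sum_{j=1}^NF_j^5=O_{A,f}\Big(\frac1{\sqrt N}\Big).
\]
\end{thmm}

Each theorem comes down to square root cancellation in an exponential
sum over a surface. Like \cite{Ros}, we obtain it from Deligne's theorem
by Hooley's method \cite{Hoo}, which requires control of the level
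curves of the phase. That control is the laborious part of \cite{Ros}.
For the fifth moment, the surface is shown there to be irreducible by
means of Kloosterman sums, the level curves are mapped to plane quartics
by elimination, and the possible factorizations of these quartics are
excluded case by case. Inert primes are then reached by base change.

Our main observation is that plane geometry counts the points on the
level curves directly. The surface parametrizes pentagons with given
sides, and the phase is the area. Once the area and one angle are fixed,
the possible pentagons correspond to the intersection points of two
circles. Their number is $1$ plus a Legendre symbol, and it only remains
to see that the argument of the symbol is not a square. For the third
moment we use a substitution that makes the phase linear in one variable
and factors everything else into linear forms.

After \cite{Ros}, Katz \cite[Chapter 14]{KatzC} proved the Sato--Tate
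law for the character sums that represent the Hecke matrix elements at
split primes; see \cite{Fre} for a survey and \cite{FFK} for the theory
on general commutative groups. His method reaches moments of all orders,
which ours does not. It rests on a Tannakian category of perverse
sheaves and on the determination of the associated groups. We need only
the two general facts on exponential sums stated in
Section~\ref{sec:bgexp}, and we quote no result from \cite{Ros}.

Sections \ref{sec:bg} and \ref{sec:bgexp} contain background. The two
exponential sums are introduced in Section~\ref{sec:sums} and estimated
in Sections \ref{sec:triple} and \ref{sec:pent}. Theorems
\ref{thm:third} and \ref{thm:fifth} are deduced in Sections
\ref{sec:windows} and \ref{sec:hecke}.

\section{Background}\label{sec:bg}

The material of this section is known; see \cite{KR1,KR2,KRR}.

\subsection{Quantum mechanics on the torus}
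The inner product on $\HN$ is
$\langle\phi,\phi'\rangle=N^{-1}\sum_y\phi(y)\overline{\phi'(y)}$. For a
row vector $n=(n_1,n_2)\in\bF_N^2$ put
\[
W(n)\phi(y)=e_N(\tfrac12n_1n_2+n_2y)\,\phi(y+n_1),
\]
where $\frac12$ is taken in $\bF_N$. Then
$\OPN(f)=\sum_{n\in\bZ^2}(-1)^{n_1n_2}\hat f(n)W(n)$. With
$\omega(m,n)=m_1n_2-m_2n_1$ we have
\begin{equation}\label{eq:ccr}
W(m)W(n)=e_N(\tfrac12\omega(m,n))W(m+n),\qquad
\tr W(n)=0\quad(n\ne0).
\end{equation}
Hence the $W(n)$ form a basis of the space of operators on $\HN$.

The quadratic form $Q(n)=\omega(n,nA)$ has discriminant $D$, which is
not a square in $\bZ$. A nonzero $n\in\bZ^2$ with $N\mid Q(n)$ therefore
has $|n|\gg_A\sqrt N$. Since $\hat f$ decays rapidly, in operator norm
\begin{equation}\label{eq:trunc}
\OPN(f)-\int_{\bT^2}f=\sum_{N\nmid Q(n)}(-1)^{n_1n_2}\hat f(n)W(n)
+O_{A,f}(N^{-10}).
\end{equation}

\subsection{Hecke operators}\label{subsec:plane}
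For each $B\in SL_2(\bF_N)$ there is a unitary operator $U_N(B)$ with
\begin{equation}\label{eq:egorov}
U_N(B)^{-1}W(n)U_N(B)=W(nB),
\end{equation}
and this relation determines it up to a scalar. Let $\CC$ be the
centralizer of $A$ in $SL_2(\bF_N)$. The Hecke operators are the
$U_N(B)$ with $B\in\CC$; they commute with each other \cite{KR1}.

It is convenient to treat $\bF_N^2$ like the complex plane. Let
$E=\bF_N[A]$ and $\iota=A-A^{-1}$, so that $\iota^2=D$. Write $z\in E$
as $\re z+\iota\im z$, and put $\bar z=\re z-\iota\im z$. The matrix
$\bar z$ is the adjugate of $z$, so $\CC=\{z\in E:z\bar z=1\}$. Choose
$n_0\in\bF_N^2$ with $Q(n_0)=1$, and identify $E$ with $\bF_N^2$ by
$z\mapsto n_0z$. Since $\omega(n_0z,n_0w)=\omega(n_0,n_0w\bar z)$ and
$\omega(n_0,n_0\iota)=2$, we get
\begin{equation}\label{eq:plane}
\tfrac12\omega(z,w)=\im(\bar zw),\qquad
Q(z)=z\bar z=(\re z)^2-D(\im z)^2 .
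\end{equation}
Thus $Q$ is multiplicative, and $z$ is invertible exactly when
$Q(z)\ne0$. For $\nu\ne0$ the \emph{circle} $C_\nu=\{z:Q(z)=\nu\}$ is a
smooth conic and a coset of $\CC$. It has $N-1$ points if $N$ is split,
and $N+1$ points if $N$ is inert.

\subsection{The Hecke eigenspaces}\label{subsec:split}
Suppose that $N$ is split. After conjugating all operators by a suitable
$U_N(B)$ we may assume that $A=\diag(\lambda,\lambda^{-1})$ modulo $N$,
so that $Q(n)=(\lambda^{-1}-\lambda)n_1n_2$. By \eqref{eq:egorov} the
Hecke operator of $\diag(x,x^{-1})$ is then a scalar multiple of the
dilation $R_x\phi(y)=\phi(xy)$. For $x\ne0,1$ the map
$y\mapsto x(y+n_1)$ has the single fixed point $xn_1/(1-x)$, whence
\begin{equation}\label{eq:trace}
\tr\big(W(n)R_x\big)
=e_N\Big(\frac{n_1n_2}{1-x}-\frac{n_1n_2}2\Big).
\end{equation}

The following is \cite[Lemma 7]{KR2}. We include a proof because we need
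it uniformly in $n$.

\begin{lem}\label{lem:mult}
The joint eigenspaces of the Hecke operators are lines, except for one
plane when $N$ is split. If $\phi,\phi'$ are unit vectors in that plane
and $Q(n)\ne0$ in $\bF_N$, then
$\langle W(n)\phi,\phi'\rangle\ll N^{-1/2}$ with an absolute constant.
\end{lem}

\begin{proof}
An operator $\sum c(n)W(n)$ commutes with the Hecke operators exactly
when $c$ is constant on $\CC$-orbits. For inert $N$ there are $N$
orbits. The dimensions $m_i$ of the joint eigenspaces then satisfy
$\sum m_i^2=N=\sum m_i$, so they all equal $1$.

For split $N$ the joint eigenspaces of the $R_x$ are the lines spanned
by the nontrivial multiplicative characters, and the plane spanned by
the unit vectors $\phi_1=\sqrt N\,\mathbf 1_{\{0\}}$ and $\phi_2=1$.
These have inner product $N^{-1/2}$. If $n_1n_2\ne0$, then
$|\langle W(n)\phi_i,\phi_j\rangle|$ is $0$ for $i=j$ and $N^{-1/2}$ for
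$i\ne j$.
\end{proof}

\section{Background on exponential sums}\label{sec:bgexp}

All multiplicative characters, including the trivial one, are given the
value $0$ at $0$. Let $s\le d$, let $g_1,\dots,g_s\in\bF_N[c,x]$ have
degree at most $d$, and let $\rho_1,\dots,\rho_s$ be characters of
$\bF_N^*$. For $q=N^k$ and $a,c\in\bF_q$ put
\[
K_k(c)=\sum_{x\in\bF_q}\prod_{i=1}^s\rho_i(\Nm g_i(c,x)),\qquad
S_k(a)=\sum_{c\in\bF_q}e_N(\Tr ac)K_k(c),
\]
where $\Nm$ and $\Tr$ are the norm and trace from $\bF_q$ to $\bF_N$.

\subsection{Deligne's theorem}\label{subsec:deligne}
There are distinct algebraic numbers $\alpha_i$, nonzero integers $m_i$
and integers $w_i$ such that
\[
S_k(1)=\sum_im_i\alpha_i^k\qquad(k\ge1),
\]
and every conjugate of $\alpha_i$ has absolute value $N^{w_i/2}$. This
is Grothendieck's trace formula combined with \cite[\S3.3]{Del}.
Moreover $\sum|m_i|\ll_d1$ by \cite[Theorem 12]{KatzB}. These statements
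hold for arbitrary $g_i$ and $\rho_i$, and by themselves assert no
cancellation.

\subsection{Weil's bound}\label{subsec:weil}
Let $\rho$ be a character of $\bF_q^*$ of order $m$. Let $g\in\bF_q[x]$
be a nonzero polynomial with $r$ distinct roots in $\overline\bF_q$, one
of which has multiplicity not divisible by $m$. Then
$|\sum_{x\in\bF_q}\rho(g(x))|\le(r-1)\sqrt q$; see
\cite[Theorem 5.41]{LN}.

\subsection{A bound for double sums}
Call $c\in\overline\bF_N$ \emph{good} if none of the polynomials
$g_i(c,\cdot)$ is zero and there is a $\xi\in\overline\bF_N$ for which
the character $\prod_i\rho_i^{k_i}$ is nontrivial, where $k_i$ is the
order of vanishing of $g_i(c,\cdot)$ at $\xi$. The next proposition is
an instance of Hooley's method \cite{Hoo}; compare \cite{Bom} and
\cite[Lemma 3.2]{Ros}.

\begin{prop}\label{prop:double}
If all but at most $d$ elements of $\overline\bF_N$ are good, then
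\[
S_1(1)=\sum_{c,x\in\bF_N}e_N(c)\prod_{i=1}^s\rho_i(g_i(c,x))\ll_dN .
\]
\end{prop}

\begin{proof}
Write each $\rho_i$ as a positive power of one character of order $N-1$.
Weil's bound then gives $|K_k(c)|\le d^2\sqrt q$ for good $c\in\bF_q$,
while $|K_k(c)|\le q$ for all $c$. By Parseval's identity,
\begin{equation}\label{eq:parseval}
\sum_{a\in\bF_N^*}|S_k(a)|^2\le q\sum_{c\in\bF_q}|K_k(c)|^2
\le(d^4+d)N^{3k}.
\end{equation}
Suppose that $w=\max w_i\ge3$. For $a\in\bF_N^*$ choose an automorphism
$\sigma$ of $\overline\bQ$ that fixes the $(N-1)$-st roots of unity and
sends $e_N(1)$ to $e_N(a)$. Then $S_k(a)=\sum m_i\sigma(\alpha_i)^k$.
The $\sigma(\alpha_i)$ are distinct and have absolute values
$N^{w_i/2}$, so expanding the square gives
\[
\lim_{X\to\infty}\frac1X\sum_{k\le X}\frac{|S_k(a)|^2}{N^{wk}}
=\sum_{w_i=w}m_i^2\ge1 .
\]
Summing over $a$ and using \eqref{eq:parseval}, we get $N-1\le d^4+d$.
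For such $N$ the proposition is trivial. For all other $N$ every $w_i$
is at most $2$, and $|S_1(1)|\le N\sum|m_i|\ll_dN$.
\end{proof}

\section{Two families of exponential sums}\label{sec:sums}

The implied constants in the following two theorems are absolute. Both
sums occur in \cite{Ros}, in different notation.

\begin{thm}\label{thm:triple}
For $a_1,a_2,a_3\in\bF_N^*$ and characters $\chi_1,\chi_2,\chi_3$ of
$\bF_N^*$,
\[
\Sigma_3:=\sum_{\substack{x_1x_2x_3=1\\x_i\ne1}}\
\prod_{i=1}^3\chi_i(x_i)\,e_N\Big(\frac{a_i}{1-x_i}\Big)\ll N .
\]
\end{thm}

Given $\nu_1,\dots,\nu_5\in\bF_N^*$, a \emph{pentagon} is a tuple
$v=(v_1,\dots,v_5)$ with $v_i\in C_{\nu_i}$ and $v_1+\dots+v_5=0$. Put
\[
\mathcal A(v)=\sum_{i<j}\im(\bar v_iv_j).
\]
In the complex plane this would be twice the signed area.

\begin{thm}\label{thm:pent}
For $\nu_1,\dots,\nu_5\in\bF_N^*$,
\[
\Sigma_5:=\sum_{\text{\rm pentagons }v}e_N(\mathcal A(v))\ll N^2 .
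\]
\end{thm}

\section{Proof of Theorem \ref{thm:triple}}\label{sec:triple}

By symmetry we may assume that either $\chi_2\ne\chi_3$ or all three
characters are equal. Substitute
\[
x_1=\frac s{s+1},\qquad x_2=\frac{s+1}{s+t},\qquad x_3=\frac{s+t}s .
\]
This is a bijection from the pairs with $t\ne0,1$ and $s\ne0,-1,-t$ onto
the range of summation. The multiplicative factor becomes
$\rho_1(s)\rho_2(s+1)\rho_3(s+t)$, where $\rho_1=\chi_1\bar\chi_3$,
$\rho_2=\chi_2\bar\chi_1$ and $\rho_3=\chi_3\bar\chi_2$. The phase
$c=\sum a_i/(1-x_i)$ becomes linear in $s$:
\[
c=\frac{R(t)}{t(t-1)}\,s+a_1+\frac{a_2t}{t-1},\qquad
R(t)=a_1t(t-1)+a_2t-a_3(t-1).
\]
The roots of $R$ contribute $O(N)$. If the $\rho_i$ are all trivial, the
sum over $s$ is $O(1)$ for every other $t$, and we are done.

Otherwise $\rho_3$ is nontrivial, and we take $c$ as a variable in place
of $s$. Solving for $s$ gives
\[
Rs=tL_1,\qquad R\cdot(s+1)=(t-1)L_2,\qquad R\cdot(s+t)=t(t-1)L_3,
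\]
where
\begin{gather*}
L_1=(c-a_1-a_2)t+a_1-c,\qquad L_2=(c-a_2)t-a_3,\\
L_3=a_1t+c-a_1-a_3 .
\end{gather*}
Since $\rho_1\rho_2\rho_3$ is trivial, the factor $R$ drops out:
\[
\Sigma_3=\sum_{c,t\in\bF_N}e_N(c)\,\rho_1(tL_1)\,\rho_2((t-1)L_2)\,
\rho_3(t(t-1)L_3)+O(N).
\]
Let $\xi=(a_1+a_3-c)/a_1$ be the root of $L_3$. The value of
$t(t-1)L_1L_2$ at $t=\xi$ is a polynomial in $c$ of degree exactly $6$,
and $c$ is good whenever this value is nonzero.
Proposition~\ref{prop:double} finishes the proof.\qed

\section{Proof of Theorem \ref{thm:pent}}\label{sec:pent}

Let $\eta$ be the Legendre symbol modulo $N$. We use Heron's formula in
the following form.

\begin{lem}\label{lem:heron}
Let $b\in\bF_N^*$, $b'\in\bF_N$ and $0\ne y\in E$. There are at most two
points $w\in C_b$ with $Q(y-w)=b'$. If $Q(y)\ne0$, their number is
\[
1+\eta(D)\,\eta\big((Q(y)-b-b')^2-4bb'\big).
\]
\end{lem}

\begin{proof}
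On $C_b$ the condition reads $2\re(\bar yw)=Q(y)+b-b'$. This is a line,
and it meets the conic in at most two points. If $Q(y)\ne0$, take
$w'=\bar yw$ as the unknown. Its real part is prescribed, and the
remaining condition $Q(w')=bQ(y)$ is
\[
4D(\im w')^2=(Q(y)+b-b')^2-4bQ(y)=(Q(y)-b-b')^2-4bb'.\qedhere
\]
\end{proof}

\subsection{Cutting the pentagon}\label{subsec:cut}
The diagonals $v_1+v_2$ and $v_4+v_5$ cut a pentagon into three
triangles, to which we attach the rotation invariants
\[
z=\bar v_1v_2,\qquad u=(\bar v_1+\bar v_2)v_3,\qquad w=-v_4\bar v_5 .
\]
(Kurlberg and Rudnick use such products for quadrilaterals in
\cite[\S5]{KR2}.) The values of $Q$ on the two diagonals are
\[
\ell(z)=\nu_1+\nu_2+2\re z,\qquad \ell'(w)=\nu_4+\nu_5-2\re w .
\]
The relation $v_1+v_2+v_3=-(v_4+v_5)$ has two consequences. The terms of
$\mathcal A(v)$ with $i\le3<j$ add up to zero, so that
\[
\mathcal A(v)=\im(z+u+w).
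\]
Also, applying $Q$ to both sides gives $\ell(z)+\nu_3+2\re u=\ell'(w)$.
Put $a=\nu_1\nu_2$, $b=\nu_4\nu_5$ and
$\mu=\frac12(\nu_4+\nu_5-\nu_1-\nu_2-\nu_3)$. Then
\begin{equation}\label{eq:triples}
Q(z)=a,\quad Q(u)=\nu_3\ell(z),\quad Q(w)=b,\quad\re(z+u+w)=\mu .
\end{equation}

Conversely, a solution of \eqref{eq:triples} with $\ell(z)\ell'(w)\ne0$
comes from exactly one pentagon for each choice of $v_1\in C_{\nu_1}$,
namely
\[
v_2=\frac z{\bar v_1},\quad v_3=\frac u{\bar v_1+\bar v_2},\quad
v_4=-\frac{v_1+v_2+v_3}{1-\bar w/\nu_4},\quad
v_5=-\frac{v_4\bar w}{\nu_4}.
\]
These vectors lie on the correct circles, because
$Q(v_1+v_2)=\ell(z)$, $Q(v_1+v_2+v_3)=\ell'(w)$ and
$Q(1-\bar w/\nu_4)=\ell'(w)/\nu_4$.

The degenerate cases are few. At most two $z\in C_a$ have $\ell(z)=0$.
They occur in $O(N)$ solutions of \eqref{eq:triples}, since $z$ and $w$
determine $\re u$ and $Q(u)$. They come from $O(N)$ pairs $(v_1,v_2)$,
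and each pair extends to $O(N)$ pentagons: by Lemma~\ref{lem:heron}
there are at most two extensions for each $v_3\ne-v_1-v_2$, and there
are at most $N+1$ with $v_3=-v_1-v_2$. The case $\ell'(w)=0$ is the
same. Therefore
\begin{equation}\label{eq:reduce}
\Sigma_5=|\CC|\,\Sigma'+O(N^2),\qquad
\Sigma'=\sum_{\eqref{eq:triples}}e_N(\im(z+u+w)),
\end{equation}
and we must show that $\Sigma'\ll N$.

\subsection{Fixing the area}
Fix $c=\im(z+u+w)$ and $z\in C_a$. Then $z+u+w$ equals
$\kappa:=\mu+c\iota$, and the solutions of \eqref{eq:triples} correspond
to the points $w\in C_b$ with $Q(\kappa-z-w)=\nu_3\ell(z)$. If
$Q(\kappa-z)\ne0$, Lemma~\ref{lem:heron} shows that there are
$1+\eta(D)\eta(\Delta(c,z))$ of them, where
\[
\Delta(c,z)=\big(Q(\kappa)+a-2\re(\bar\kappa z)-b-\nu_3\ell(z)\big)^2
-4b\nu_3\ell(z).
\]
There are $O(N)$ pairs $(c,z)$ with $Q(\kappa-z)=0$. At most two of them
have $\kappa=z$, and each of the others gives at most two points $w$.
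These pairs thus contribute $O(N)$. Since $\sum_ce_N(c)=0$,
\[
\Sigma'=\eta(D)\sum_{c\in\bF_N}\sum_{z\in C_a}e_N(c)\,\eta(\Delta(c,z))
+O(N).
\]
Fix $z_0\in C_a$. The other points of $C_a$ are parametrized bijectively
by $z(x)=z_0(x+\iota)/(x-\iota)$, where $x\in\bF_N$ and $x^2\ne D$. The
function $G(c,x)=(x^2-D)^2\Delta(c,z(x))$ is a polynomial over $\bF_N$
of degree at most $8$, and
\begin{equation}\label{eq:legendre}
\Sigma'=\eta(D)\sum_{c,x\in\bF_N}e_N(c)\,\eta(G(c,x))+O(N).
\end{equation}

\subsection{The quartic is not a square}\label{subsec:square}

\begin{lem}\label{lem:square}
There are at most five $c\in\overline\bF_N$ for which $G(c,\cdot)$ is a
square in $\overline\bF_N[x]$.
\end{lem}

\begin{proof}
Over $\overline\bF_N$ use the coordinate $Z=\re z+\sqrt D\im z$ on the
circle. It is a M\"obius transform of $x$, and
$\re z-\sqrt D\im z=a/Z$. Hence
\[
\ell(z)=\nu_1+\nu_2+Z+\frac aZ,\qquad
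2\re(\bar\kappa z)=(\mu-c\sqrt D)Z+(\mu+c\sqrt D)\frac aZ .
\]
Put $\alpha_\pm=\mu+\nu_3\pm c\sqrt D$,
$\beta=Dc^2-\mu^2-a+b+\nu_3(\nu_1+\nu_2)$ and $\gamma=4b\nu_3\ne0$. Then
\[
Z^2\Delta=(\alpha_-Z^2+\beta Z+a\alpha_+)^2-\gamma Z(Z+\nu_1)(Z+\nu_2)
=:\sum_{i=0}^4p_iZ^i,
\]
with
\[
p_4=\alpha_-^2,\quad p_3=2\alpha_-\beta-\gamma,\quad
p_1=a(2\alpha_+\beta-\gamma),\quad p_0=a^2\alpha_+^2 .
\]
If $G(c,\cdot)$ is a square, then $\sum p_iZ^i$ is the square of a
polynomial of degree at most $2$, and so $p_4p_1^2=p_0p_3^2$. This says
that
\[
\alpha_-(2\alpha_+\beta-\gamma)=\pm\,\alpha_+(2\alpha_-\beta-\gamma).
\]
The plus sign forces $\alpha_+=\alpha_-$, that is $c=0$. The minus sign
gives $4\alpha_+\alpha_-\beta=2\gamma(\mu+\nu_3)$, an equation of degree
$4$ in $c$ with leading coefficient $-4D^2\ne0$.
\end{proof}

For every other $c$ the polynomial $G(c,\cdot)$ is nonzero and has a
root of odd multiplicity, so $c$ is good. Proposition~\ref{prop:double}
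applied to \eqref{eq:legendre} gives $\Sigma'\ll N$, and
Theorem~\ref{thm:pent} follows from \eqref{eq:reduce}.\qed

\section{Fluctuations in short windows}\label{sec:windows}

We prove Theorem~\ref{thm:third}, using the model of
\S\ref{subsec:split}. There $U_N(A)=e(\vartheta)R_\lambda$ for some real
$\vartheta$, and $\lambda$ has order $r=\ord(A,N)$. For a character
$\chi$ of $\bF_N^*$ let $\Pi_\chi=(N-1)^{-1}\sum_x\bar\chi(x)R_x$. This
is a projection of rank at most $2$, and $U_N(A)$ acts on its image by
$e(\theta_\chi):=e(\vartheta)\chi(\lambda)$. As $P$ does not depend on
the choice of eigenbasis,
\[
P(\theta)=\sum_\chi h_L(\theta-\theta_\chi)\,m(\chi),\qquad
m(\chi)=\tr(\OPN(f)\Pi_\chi)\ll_f1 .
\]

Let $n^{(1)},n^{(2)},n^{(3)}$ satisfy $Q(n^{(i)})\ne0$ in $\bF_N$, and
let $\chi_1,\chi_2,\chi_3$ be any characters. By orthogonality,
\[
\frac1{N-1}\sum_\chi\prod_{i=1}^3\tr\big(W(n^{(i)})\Pi_{\chi\chi_i}\big)
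=\frac1{(N-1)^3}\sum_{x_1x_2x_3=1}\prod_{i=1}^3
\bar\chi_i(x_i)\tr\big(W(n^{(i)})R_{x_i}\big).
\]
The terms with some $x_i=1$ vanish by \eqref{eq:ccr}. By
\eqref{eq:trace} and Theorem~\ref{thm:triple} the right side is
therefore $O(N^{-2})$. Summing over the frequencies in \eqref{eq:trunc}
gives
\begin{equation}\label{eq:corr}
\frac1{N-1}\sum_\chi m(\chi\chi_1)m(\chi\chi_2)m(\chi\chi_3)
\ll_{A,f}N^{-2}.
\end{equation}

Now expand $\int_0^1P^3$. The coefficient of
$m(\chi_1)m(\chi_2)m(\chi_3)$ is
$\int_0^1\prod_ih_L(\theta-\theta_{\chi_i})\,d\theta$, which is
unchanged when all three $\chi_i$ are multiplied by the same character.
We may thus replace each product by its average \eqref{eq:corr}. Each
phase $\vartheta+j/r$ occurs for $(N-1)/r$ characters, so
\[
\int_0^1P(\theta)^3d\theta\ll_{A,f}\frac1{N^2}\Big(\frac Nr\Big)^3
\int_0^1\Big(\sum_{j\in\bZ}\big|h(L(\theta-j/r))\big|\Big)^3d\theta .
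\]
The inner sum has at most $r/L+1<3r/L$ nonzero terms. By H\"older's
inequality the last integral is at most $(3r/L)^2\,(r/L)\,\|h\|_3^3$.
Hence $\int_0^1P^3\ll N/L^3$, as required.\qed

\section{Hecke matrix elements}\label{sec:hecke}

We prove Theorem~\ref{thm:fifth}, using the averaging operators of
\cite{KR2}. For $\nu=Q(n)\ne0$ in $\bF_N$ put
\[
M_\nu=\frac1{|\CC|}\sum_{v\in C_\nu}W(v)
=\frac1{|\CC|}\sum_{B\in\CC}U_N(B)^{-1}W(n)U_N(B).
\]
This operator commutes with the Hecke operators, so it preserves their
joint eigenspaces. If $\phi,\phi'$ lie in the same joint eigenspace,
then $\langle M_\nu\phi,\phi'\rangle=\langle W(n)\phi,\phi'\rangle$. By
Lemma~\ref{lem:mult}, $M_\nu$ is diagonal in any Hecke basis, apart from
at most one $2\times2$ block with entries $O(N^{-1/2})$. Consequently,
if $\nu_i=Q(n^{(i)})\ne0$ for $i=1,\dots,5$, then
\[
\sum_{j=1}^N\prod_{i=1}^5\langle W(n^{(i)})\psi_j,\psi_j\rangle
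=\tr(M_{\nu_1}\cdots M_{\nu_5})+O(N^{-5/2}).
\]
By \eqref{eq:ccr} and \eqref{eq:plane}, the trace of
$W(v_1)\cdots W(v_5)$ is $Ne_N(\mathcal A(v))$ if $\sum v_i=0$, and zero
otherwise. Theorem~\ref{thm:pent} therefore gives
\[
\tr(M_{\nu_1}\cdots M_{\nu_5})=\frac N{|\CC|^5}\,\Sigma_5\ll N^{-2},
\]
uniformly in the frequencies. Since $\sum|\hat f(n)|<\infty$, we may sum
over the frequencies in \eqref{eq:trunc}, and we obtain
$N^{-1}\sum_jF_j^5\ll_{A,f}N^{3/2}N^{-2}=N^{-1/2}$.\qed

\section{Discussion}

\subsection{The role of the pentagons}
Section~\ref{sec:pent} takes the place of Section~6, Appendix~A and the
base change argument of \cite{Ros}. It needs no irreducibility
statement about the surface of pentagons, and it makes no distinction
between equal and unequal $\nu_i$. The intersection of two circles in
that section is a finite field form of Bretschneider's classical
relation between the area, sides and angles of a quadrilateral, applied
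to the quadrilateral that remains when the first triangle is removed.

Deligne's theorem enters once, in Proposition~\ref{prop:double}. Weil's
bound alone, applied to the sum over $x$ in \eqref{eq:legendre}, would
show only that the fifth moment is bounded.

\subsection{The size of the window}\label{subsec:window}
The third moment need not tend to zero when $L$ is bounded, however
large $\ord(A,N)$ may be. Let $h$ be the indicator function of
$[-\frac12,\frac12]$ and let $L=3$. Fix a large integer $T$, and take
\[
f(x)=2\cos(2\pi n\cdot x),\qquad
n=\Big(2\prod_{t=1}^T\det(A^t-I),\,0\Big).
\]
For large split $N$, the $(-t)$-th Fourier coefficient of
$P(\theta+\vartheta)$ is that of $h_3$ multiplied by
$\tau_t=\tr(\OPN(f)R_{\lambda^t})$. By \eqref{eq:ccr} and
\eqref{eq:trace} we have $\tau_0=0$ and $|\tau_t|\le2$. If
$0<|t|\le T$, then $n=m(A^t-I)$ for some $m\in2\bZ^2$, and
\eqref{eq:trace} gives $\tau_t=2e_N(-\frac12\omega(m,mA^t))$. The
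argument of $e_N$ is a fixed integer, so $\tau_t\to2$ as $N\to\infty$.
The Fourier coefficients of $h_3$ are $O(1/|t|)$, so the
Hausdorff--Young inequality yields
\[
\big\|P(\cdot+\vartheta)-2(h_3-\tfrac13)\big\|_3\ll T^{-1/3}+o(1).
\]
Since $\int_0^1(h_3-\frac13)^3=\frac2{27}$, for sufficiently large $T$
the third moment stays bounded away from zero along all large split
primes.

\end{document}
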